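\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\EX}{\mathit{EX}}
\newcommand{\Canc}{\mathbf{A2'}}
\newcommand{\Mix}{\mathbf{A2^\dag}}
\DeclareMathOperator{\cone}{cone}

\title{Constructive Decision Theory with the Fewest States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Blume, Easley and Halpern showed that a preference relation on syntactic programs satisfies a cancellation axiom exactly when it is represented by one utility function and a set of priors on a subjective state space. Their states record a completion of the preference relation. With $n$ consistent atoms and $m$ primitive choices there can be more than $(m!)^n$ such states, and uncountably many if programs may randomize. We show that $nm$ states and two outcomes suffice, in a model that does not depend on the preference relation. Our main result is that $nm$ is exactly optimal, even without randomization, whenever $n\ge3$, and also when $n=2$ and $m\ge139$. We determine the number of priors needed up to a factor polynomial in $n$. With randomization, we find the least number of states for each individual preference relation. If, in addition, outcomes are objective and $k$ primitive choices are not outcomes, the optimal bound is $n2^k$.

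\section{Introduction}

When a state space is derived from preferences, it is natural to ask how large it has to be. Blume, Easley and Halpern (2021), henceforth BEH, derive one for a decision maker (DM) who compares programs such as `if $t$ then $a$ else $b$'. Her language supplies $n$ complete descriptions of the world, called atoms, and $m$ primitive choices. The main theorem of BEH, their Theorem~2, says that a cancellation axiom is necessary and sufficient for a subjective expected utility representation.

If preferences are complete, or if many utility functions are allowed, their proof uses the atoms as states. The interesting case is that of Bewley (2002), with one utility function and many priors. BEH show that the atoms are then not enough. They take the state space to be $\At\times\EX(\succeq)$, where $\At$ is the set of atoms and $\EX(\succeq)$ is the set of complete extensions of $\succeq$ that satisfy cancellation. This space is different for different DMs, and it can be enormous.

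We determine how many states are needed. First, $nm$ states and two outcomes always suffice. The states, the outcomes, the utility and the meaning of every program can be fixed in advance, so that DMs with the same language and theory differ only in their priors. This part is elementary. It also gives a finite state space for randomized programs, where the single-utility construction of BEH is in general infinite.

Second, no state can be spared. For every $n\ge3$ and $m\ge2$ we construct a preference relation on non-randomized programs that needs $nm$ states, whatever outcomes and priors are used. We do the same for $n=2$ and $m\ge139$. Some exception is unavoidable, since for $n=2$ and $m=3$ the answer is five. These lower bounds are the main work of the paper.

Third, although the states are few, the priors must sometimes be many: nearly one for each pair of programs, once their common parts are cancelled. Finally, the freedom to choose the outcomes matters. With objective outcomes and randomization, the optimal number of states is exponential in the number of other primitive choices.

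The BEH framework has been extended to structured actions by Bjorndahl and Halpern (2021, 2023) and to causal interventions by Halpern and Piermont (2024). We know of no earlier work on the optimal size of its state space. Grabiszewski (2016) shows how much can be rationalized by changing the state space, and Dekel, Lipman and Rustichini (2001) identify subjective state spaces from choice among menus.

Several of our tools are borrowed. The separation argument behind the upper bound is that of Scott (1964) and BEH. Reading a state-dependent utility as a joint distribution on states and prizes is familiar from Zaffalon and Miranda (2015); see also Nau (2006). The lower bounds use positive spanning sets (Davis 1954) and the cycle lemma (Spitzer 1956). Our treatment of a single atom adapts the sign-pattern method of Matou\v{s}ek (1996); Boodaghians (2018) uses sign rank for a different dimension problem in revealed preference. One of our two bounds on priors adapts the use of error-correcting codes by Olsen, Kurz and Molinero (2016).

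Sections 2 and 3 recall the framework and the axioms. Section 4 states the representation theorems and the matching lower bounds. Section 5 considers updating, and Section 6 lists the cases that remain open. Proofs are collected in the Appendix.

\section{Decision Problems and Their Models}

\subsection{Tests and programs}

Tests are propositional formulas over a finite set of primitive tests. The DM's \emph{theory} is a set of tests that she holds true. An \emph{atom} assigns a truth value to every primitive test. Let $\At$ be the set of atoms consistent with the theory, and let $n=|\At|\ge1$.

Let $\A_0$ be a set of $m\ge2$ primitive choices. Closing $\A_0$ under \textbf{if}\,\dots\textbf{then}\,\dots\textbf{else} gives the language $\A$. Closing it under mixtures as well gives $\A^+$. A program $a\in\A$ determines a function $f_a:\At\to\A_0$, which says what is done at each atom. A program in $\A^+$ determines a function $f_a$ from atoms to lotteries on $\A_0$. Every function of either kind arises. We regard $f_a$ as a vector in $\R^{\At\times\A_0}$, whose $(\delta,c)$ entry is the probability of doing $c$ at $\delta$.

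\subsection{Models}

A \emph{model} consists of a finite set $S$ of states, a finite set $O$ of outcomes, a partition of $S$ into possibly empty events $S_\delta$ for $\delta\in\At$, and a function $\rho(c):S\to O$ for each $c\in\A_0$. The partition is equivalent to what BEH call a standard test interpretation respecting the theory. At $s\in S_\delta$, a program $a$ yields $\rho(c)(s)$, where $c$ is selected according to $f_a(\delta)$.

\begin{definition}
A \emph{representation} of a relation $\succeq$ on a set $C$ of programs is a model together with a nonempty set $\V$ of pairs $(u,p)$, where $u:O\to\R$ and $p$ is a prior on $S$, such that $a\succeq b$ iff $a$ has at least the expected utility of $b$ for every $(u,p)\in\V$. It is a \emph{single-utility} representation if $\V=\{u\}\times\Pp$.
\end{definition}

Let $\sigma(\succeq)$ be the least number of states in a single-utility representation. Let $\kappa(\succeq)$ be the least size of $\V$ in a representation of any kind.

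\section{The Axioms}

We use the axioms of BEH, with their labels. Axiom $\mathbf{A1}$ says that $\succeq$ is complete, and we assume it only where we say so. In vector notation, the cancellation axiom for $C\subseteq\A$ reads as follows.

\medskip
\noindent$\Canc$. Let $k\ge0$ and $\ell\ge1$ be integers, and let $a,b,a_i,b_i\in C$. If $a_i\succeq b_i$ for $i=1,\dots,k$ and
\[
\sum_{i=1}^k f_{a_i}+\ell f_b=\sum_{i=1}^k f_{b_i}+\ell f_a ,
\]
then $a\succeq b$.
\medskip

Axiom $\Mix$ is the same statement for $C\subseteq\A^+$. Axiom $\mathbf{A3}$ says that $\{(f_a,f_b):a\succeq b\}$ is closed. Theorem~3 of BEH states that a relation on a closed, mixture-closed $C\subseteq\A^+$ has a representation iff it satisfies $\Mix$ and $\mathbf{A3}$; compare Dubra, Maccheroni and Ok (2004).

An \emph{index} is a family $w=(w_\delta)_{\delta\in\At}$ of functions $w_\delta:\A_0\to\R$. It gives program $a$ the value $w(a)=w\cdot f_a$. A set $W$ of indices \emph{represents} $\succeq$ if $a\succeq b$ exactly when $w(a)\ge w(b)$ for all $w\in W$. Adding a constant to $w_\delta$ changes no comparison. We therefore usually view $w_\delta$ in the $(m-1)$-dimensional space
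\[
E=\R^{\A_0}/\{\text{constants}\}.
\]
A pair $(u,p)$ in a model computes expected utility by the index
\begin{equation}\label{eq:index}
w_\delta=\sum_{s\in S_\delta}p(s)\,v_s,\qquad\text{where } v_s(c)=u(\rho(c)(s)).
\end{equation}

\section{Representation Theorems}

\subsection{Optimal Representations for $\A$}

\begin{definition}
The \emph{universal model} has $S=\At\times\A_0$, $S_\delta=\{\delta\}\times\A_0$, $O=\{0,1\}$ and utility $u(o)=o$. The primitive choice $c$ yields $1$ at $(\delta,c')$ if $c=c'$, and $0$ otherwise.
\end{definition}

A state thus says which tests are true and which primitive choice succeeds. Put $\nu=m^2-m+1$.

\begin{theorem}\label{thm:upper}
A relation on $C\subseteq\A$ satisfies $\Canc$ iff it is represented in the universal model by a set of at most $\nu^n$ priors. If it also satisfies $\mathbf{A1}$, one prior suffices.
\end{theorem}

\begin{example}\label{ex:none}
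Let $a\succeq b$ iff $f_a=f_b$. Every index defines a complete extension of this relation, so $|\EX(\succeq)|\ge(m!)^n$. With two independent tests and five primitive choices, $\At\times\EX(\succeq)$ has more than $800$ million states, while the universal model has $20$.

One might expect this wholly undecided DM to be the hardest to represent, but on $\A$ she needs at most $2n$ states. Fix an injective $v:\A_0\to\R$, give each atom two states with payoffs $v$ and $-v$, and allow all priors.
\end{example}

The example shows the obstacle to a lower bound. Without lotteries, a relation imposes only finitely many sign conditions, and payoffs can be adjusted to meet them with few states. A hard relation must make so many comparisons that each remaining incomparability can be explained only in a very particular way.

Let $\sigma(n,m)$ and $\kappa(n,m)$ be the largest values of $\sigma(\succeq)$ and $\kappa(\succeq)$ over all $C\subseteq\A$ and all relations on $C$ that satisfy $\Canc$.

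\begin{theorem}\label{thm:states}\leavevmode
\begin{enumerate}
\item[(a)] $\sigma(n,m)=nm$ whenever $n\ge3$. The same holds if $m=2$, and if $n=2$ and $m\ge139$.
\item[(b)] $2m-2\le\sigma(2,m)\le2m$ for all $m$, and $\sigma(2,3)=5$.
\item[(c)] $\lfloor m/3\rfloor/32-1\le\sigma(1,m)\le\lfloor m/2\rfloor$ for $m\ge4$.
\end{enumerate}
\end{theorem}

Part (c) is the case in which the theory settles every test. Among all other pairs $(n,m)$, the universal model is optimal with finitely many exceptions. The lower bounds are attained with $C=\A$. The number of priors in Theorem~\ref{thm:upper} is also nearly optimal, even if we allow more states and many utility functions.

\begin{theorem}\label{thm:priors}
Let $n\ge2$. Then $\kappa(n,m)\ge\nu^{n-3}/n^3$, and $\kappa(n,m)\ge\nu^n/250$ if $m\ge n^8$. Hence $\nu^n/n^{51}\le\kappa(n,m)\le\nu^n$ for all $m$.
\end{theorem}

\subsection{Optimal Representations for $\A^+$}

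Consider the relation of Example~\ref{ex:none} on $\A^+$. Different rays of indices now give different complete extensions, so there are uncountably many once $n(m-1)\ge2$. The universal model still suffices, and we can compute $\sigma(\succeq)$ for each relation.

Given $\succeq$ on $\A^+$, let $U\subseteq E^{\At}$ be the cone of indices $w$ such that $a\succeq b$ implies $w(a)\ge w(b)$. Let $U_\delta$ be the closure of $\{w_\delta:w\in U\}$, and let $r_\delta$ be the dimension of its span. Put $\epsilon_\delta=1$ if $U_\delta$ contains a line, and $\epsilon_\delta=0$ otherwise.

\begin{theorem}\label{thm:random}
A relation on a closed, mixture-closed $C\subseteq\A^+$ satisfies $\Mix$ and $\mathbf{A3}$ iff it is represented in the universal model by a closed convex set of priors. If these axioms hold and $C=\A^+$, then
\[
\sigma(\succeq)=\max\Bigl\{1,\ \sum_{\delta\in\At}(r_\delta+\epsilon_\delta)\Bigr\}.
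\]
For every $n$ and $m$, the largest value of this expression is $nm$.
\end{theorem}

\subsection{The Cost of Objective Outcomes}

Now let a set $O\subseteq\A_0$ of at least two outcomes be given, and put $k=|\A_0\setminus O|$. Call a single-utility representation \emph{objective} if its outcome space is $O$ and each $o\in O$ is interpreted as the constant act $o$. BEH (Section~4.3) give axioms for such a representation on $\A^+$. Their states again include a complete extension of $\succeq$.

\begin{theorem}\label{thm:objective}
If a relation on $C\subseteq\A^+$ has an objective representation, even on an infinite measurable state space, then it has one with at most $n2^k$ states. For $C=\A^+$, some such relation has no objective representation with fewer.
\end{theorem}

The states used here assign a best or a worst outcome to each of the $k$ choices. This is in the spirit of the states of Schmeidler and Wakker (1987), which are functions from acts to outcomes.

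\section{Updating}

BEH consider two kinds of learning. After learning a test $t$, the DM has the relation $\succeq_t$, which compares $a$ and $b$ by making both conditional on $t$ with a common else-branch. After learning that $a$ is at least as good as $b$, she has $\succeq\oplus\,(a,b)$, the least relation satisfying $\Canc$ that contains $\succeq$ and $(a,b)$.

\begin{prop}\label{prop:update}
Let $\succeq$ on $\A$ satisfy $\Canc$. Let $\Pp$ be the set of all priors in the universal model that respect every comparison in $\succeq$. For a test $t$ consistent with the theory, $\succeq_t$ is represented by conditioning on $t$ those members of $\Pp$ that give $t$ positive probability. The relation $\succeq\oplus\,(a,b)$ is represented by the members of $\Pp$ under which $a$ is at least as good as $b$.
\end{prop}

So a new comparison deletes priors, whereas in BEH it is an event on which to condition. If each single comparison should be an event, we can put each of the at most $\nu^n$ relations $\succeq\oplus\,(a,b)$ on its own copy of the universal model. This takes at most $nm\nu^n$ states.

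\section{Conclusion}

To explain incompleteness by beliefs alone, it is enough to add one variable with $m$ values to the DM's description of the world. With three or more atoms, all $m$ values can be needed at every atom at once.

Our answer for $\A$ is not exact in two places. For $n=2$ and $4\le m\le138$, we know only that the worst case is $2m-2$, $2m-1$ or $2m$. For $n=1$, we know that it is linear in $m$, but not the constant. We have also not determined the polynomial factor in Theorem~\ref{thm:priors}.

\section*{Appendix}

A \emph{difference} is a vector $f_a-f_b$ with $a,b\in\A$, viewed as a linear form on $E^{\At}$. Equivalently, it is a sum with at most one term $w_\delta(c)-w_\delta(c')$ for each atom. There are $\nu^n$ differences. Cones are convex, and a set \emph{positively spans} a space if the cone it generates is that space.

\begin{lemma}\label{lem:cone}
Let $\succeq$ on $C\subseteq\A$ satisfy $\Canc$, and let $K$ be the cone generated by $\{f_a-f_b:a\succeq b\}$. For $a,b\in C$, we have $a\succeq b$ iff $f_a-f_b\in K$.
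\end{lemma}

\begin{proof}
This is the argument of BEH. If $f_a-f_b$ is a nonnegative combination of the generators, the coefficients can be taken rational, since all the vectors are integral. Clearing denominators gives the hypothesis of $\Canc$. The converse is immediate.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:upper}}]
Any relation represented by indices satisfies $\Canc$, because the hypothesis of $\Canc$ gives $\ell(w(a)-w(b))=\sum_i(w(a_i)-w(b_i))\ge0$.

Conversely, take $K$ as in Lemma~\ref{lem:cone}. For each difference $d\notin K$, Farkas' lemma gives an index that is nonnegative on $K$ and negative on $d$. Add a constant to make all its entries positive, and scale them to sum to one. The result is a prior $p$ on $\At\times\A_0$ that orders programs as the index did, since the expected utility of $a$ in the universal model is $p\cdot f_a$. There are at most $\nu^n-1$ such priors. Add the uniform prior, under which all programs are indifferent, to make the set nonempty. By Lemma~\ref{lem:cone} this set represents $\succeq$. Under $\mathbf{A1}$, so does its average.
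\end{proof}

The next two lemmas reduce the counting of states to geometry. If all programs are indifferent, then $\sigma(\succeq)=1$, and we set this case aside.

\begin{lemma}\label{lem:states}
$\sigma(\succeq)$ is the least value of $\sum_\delta|V_\delta|$ over finite sets $V_\delta\subseteq E$ such that some subset of $\prod_\delta\cone(V_\delta)$ represents $\succeq$.
\end{lemma}

\begin{proof}
Given a single-utility representation, take $V_\delta=\{v_s:s\in S_\delta\}$ in \eqref{eq:index}. Conversely, create one state in $S_\delta$ for each $v\in V_\delta$. Choose a representative of $v$ in $\R^{\A_0}$, let $c$ yield the number $v(c)$ at that state, and let $u$ be the identity. Each nonzero index in the representing set is a nonnegative combination of these vectors, and normalizing the coefficients gives a prior. Zero indices can be dropped.
\end{proof}

\begin{lemma}\label{lem:span}
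Let $L$ be a vector space of dimension $r\ge1$.
\begin{enumerate}
\item[(i)] Some $r+1$ vectors positively span $L$. Any cone containing $L$, in any ambient space, needs at least $r+1$ generators.
\item[(ii)] Let $h_0,\dots,h_r$ be linear forms on $L$ with sum zero. If $x^0,\dots,x^r\in L$ satisfy $h_l(x^i)>0$ whenever $l\ne i$, then they positively span $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a basis and the negative of its sum. If at most $r$ vectors generated a cone containing $L$, they would be linearly independent, and the cone would contain no line.

(ii) The matrix $H_{il}=h_l(x^i)$ has positive off-diagonal entries and zero row sums. For small $\eta>0$, the matrix $I+\eta H$ is positive and stochastic. By the Perron--Frobenius theorem, $H$ has rank $r$ and a strictly positive left null vector $\pi$. The rank shows that the $x^i$ span $L$ and that the $h_l$ have no common zero other than $0$. Hence $\sum_i\pi_ix^i=0$, so every $-x^i$ lies in the cone generated by $x^0,\dots,x^r$.
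\end{proof}

Our lower bounds for $\A$ all have the following form. We list a set $F$ of differences and call an index \emph{feasible} if every member of $F$ is nonnegative on it. Let $\succeq_F$ be the relation on $\A$ represented by all feasible indices. It satisfies $\Canc$. A \emph{witness} for a difference $d$ is a feasible index $w$ with $d(w)<0$, and $d$ is a \emph{trigger} if it has a witness.

Every set of indices representing $\succeq_F$ consists of feasible indices and contains a witness for each trigger. Call an atom $\delta$ \emph{full} if, however one witness is chosen for each trigger, their $\delta$-components positively span $E$. By \eqref{eq:index} and Lemma~\ref{lem:span}(i), a full atom has $|S_\delta|\ge m$ in every single-utility representation of $\succeq_F$.

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:states}(a) for $m=2$ and for $n\ge3$}]
By Theorem~\ref{thm:upper}, it suffices to make every atom full. For $m=2$, take $F=\emptyset$. Then $E$ is a line, and both forms $\pm(w_\delta(c)-w_\delta(c'))$ are triggers.

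Now let $n=3$ and $\A_0=\{0,\dots,r\}$, where $r=m-1\ge2$. Write an index as $(x,y,z)$. For $0\le i<r$, put
\[
\alpha_i=x(i+1)-x(i),\qquad \beta_i=y(i+1)-y(i),\qquad \gamma_i=z(i+1)-z(i).
\]
Let $\alpha=\sum_i\alpha_i=x(r)-x(0)$, and define $\beta$ and $\gamma$ likewise. Let
\[
J=\{(1,0,0),(0,1,0),(0,0,1)\}\cup\{(i,i,i):2\le i<r\}.
\]
Let $F$ consist of the differences
\[
\begin{array}{ll}
\alpha_i+\beta_j+\gamma_k &\text{for }(i,j,k)\notin J,\\[2pt]
\alpha+\beta_j,\quad \beta+\gamma_j,\quad \gamma+\alpha_j &\text{for all }j,\\[2pt]
\alpha+\gamma_k,\quad \beta+\alpha_k,\quad \gamma+\beta_k &\text{for }k\ne1.
\end{array}
\]
This set is invariant under cyclic permutations of the atoms, so we need only show that the first atom is full.

To construct witnesses, fix $j$ and $k$, and prescribe $\beta_j$, $\gamma_k$ and all the $\alpha_l$. Make every other $\beta_l$ and $\gamma_l$ very large. Since $r\ge2$, both $\beta$ and $\gamma$ are then very large. The only members of $F$ that remain to be checked are among
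\[
\alpha_l+\beta_j+\gamma_k,\qquad \alpha+\beta_j,\qquad \alpha+\gamma_k .
\]

For $0\le i<r$, let $(j,k)$ be $(1,0)$ if $i=0$, $(0,0)$ if $i=1$, and $(i,i)$ otherwise. Then $k\ne1$, and $(l,j,k)\in J$ iff $l=i$. Put $d_i=\alpha+\beta_j+\gamma_k$. This is a trigger: take $\beta_j=\gamma_k=-1$, take $\alpha_l=2$ for $l\ne i$, and choose $\alpha_i$ so that $\alpha=1$. Every witness for $d_i$ satisfies
\[
\alpha_l-\alpha=(\alpha_l+\beta_j+\gamma_k)-d_i>0\quad(l\ne i),
\qquad
\alpha=(\alpha+\beta_j)+(\alpha+\gamma_k)-d_i>0 .
\]

Put $d_r=\alpha+\beta_1+\gamma_1$. Since $\alpha+\gamma_1\notin F$, we get a witness by taking all $\alpha_l=-1$, $\beta_1=r$ and $\gamma_1=1-r$, which gives $d_r=1-r<0$. No triple $(l,1,1)$ lies in $J$. So every witness for $d_r$ satisfies $\alpha_l-\alpha>0$ for all $l<r$.

The forms $h_l=\alpha_l-\alpha$ for $l<r$, together with $h_r=(r-1)\alpha$, sum to zero. We have shown that, for $0\le i\le r$, every witness for $d_i$ has $h_l>0$ for all $l\ne i$. By Lemma~\ref{lem:span}(ii), the first atom is full.

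If $n>3$, add to $F$ the differences $\pm\bigl(w_\delta(c)-w_\delta(c')+x(c')-x(c)\bigr)$ for every further atom $\delta$ and all $c,c'$. They say exactly that $w_\delta=x$ in $E$. The witnesses above extend by copying $x$, and the further atoms are full.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:states}(a) for $n=2$ and $m\ge139$}]
Write an index as $(x,y)$. Single out two primitive choices $\bot$ and $\top$. Divide the others into nonempty blocks $B_1,\dots,B_N$ of size at most four, where $N=\lceil(m-2)/4\rceil$. Give the elements of each block distinct labels from $\{1,2,3,4\}$. For $I\subseteq\{1,2,3,4\}$, let $B_t^I$ be the part of $B_t$ with labels in $I$.

A \emph{rotation} is one of the following lists of layers, where $1\le t\le N$:
\begin{align*}
R_{t,I}&:\quad B_t\setminus B_t^I,\ B_{t+1},\dots,B_N,\ \bot,\ \top,\ B_1,\dots,B_{t-1},\ B_t^I;\\
R_{0,\emptyset}&:\quad \top,\ B_1,\dots,B_N,\ \bot .
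\end{align*}
Say that $x$ \emph{follows} a rotation if $x(c)<x(c')$ whenever $c$ is in an earlier layer than $c'$.

\smallskip
\emph{Step 1: a set containing a follower of every rotation positively spans $E$.}
Let $\phi\in\R^{\A_0}$ be nonzero with sum zero. Arrange $\A_0$ on a circle in the order $\bot,\top,B_1,\dots,B_N$, with $\phi$ nonincreasing inside each block. Read the circle starting just after a place where the partial sum of $\phi$ is largest. All partial sums of this reading are nonpositive, and the reading lists the layers of some rotation $R$ in order.

Let $x$ follow $R$, and list $\A_0$ as $c_1,\dots,c_m$ in nondecreasing order of $x$. This only permutes the reading within layers, where $\phi$ was nonincreasing. So the new partial sums $\Phi_l$ are still nonpositive, and
\[
\phi\cdot x=-\sum_{l<m}\Phi_l\,\bigl(x(c_{l+1})-x(c_l)\bigr)\ge0 .
\]
The followers of $R$ form an open set, so the inequality is strict. Thus no nonzero linear form on $E$ is nonpositive on the given set, which proves the claim.

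\smallskip
\emph{Step 2: the relation.}
Choose distinct primitive choices outside $\{\bot,\top\}$ and name them as follows:
\begin{itemize}
\item $a_{e,I}$, for $e\in\{0,1\}$ and $I\subseteq\{1,2,3,4\}$;
\item $b_t$, for $0\le t\le N$;
\item $z_*$, and $z_{ij}$ for ordered pairs $i,j\in\{1,\dots,N\}$ with $|i-j|=1$.
\end{itemize}
This takes $3N+32$ elements. They are available because $N\le(m+1)/4$ and $m\ge139$ imply $3N+32\le m-2$.

For $|i-j|=1$, put $\lambda_{ij}(c)=x(c)-x(\bot)$ if $c\in B_{\max(i,j)}$, and $\lambda_{ij}(c)=x(\top)-x(c)$ if $c\in B_{\min(i,j)}$. Let $F_1$ consist of the following differences, for all values of the subscripts.
\begin{enumerate}
\item[(F1)] $\lambda_{ij}(c)+y(z_{ij})-y(a_{e,I})$ for $c\in B_i$. We omit this when $i\equiv e\pmod 2$ and either $j=i+1$ and $c\in B_i^I$, or $j=i-1$ and $c\notin B_i^I$.
\item[(F2)] $\lambda_{ij}(c)+y(b_t)-y(z_{ij})$ for $c\in B_j$. We omit this when $j=t$.
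\item[(F3)] $x(\top)-x(\bot)+y(z_*)-y(a_{e,I})$, and, for $t\ne0$, $x(\top)-x(\bot)+y(b_t)-y(z_*)$.
\item[(F4)] For each rotation $R_{t,I}$, with $a=a_{t\bmod2,\,I}$, and each $c\notin\{\bot,\top\}$: the difference $x(c)-x(\bot)+y(b_t)-y(a)$ if $c$ comes after $\top$, and the difference $x(\top)-x(c)+y(b_t)-y(a)$ if $c$ comes before $\bot$.
\end{enumerate}
Obtain $F_2$ from $F_1$ by exchanging $x$ and $y$, and let $F=F_1\cup F_2$. Fix a rotation $R=R_{t,I}$, allowing $R_{0,\emptyset}$, and put
\[
a=a_{t\bmod 2,\,I},\qquad b=b_t,\qquad d=x(\top)-x(\bot)+y(b)-y(a).
\]
By Step 1 and symmetry, it suffices to show that $d$ is a trigger and that $x$ follows $R$ in every witness for $d$.

\smallskip
\emph{Step 3: every witness follows $R$.}
Let $z$ be $z_*$ or some $z_{ij}$. Take a member of $F_1$ containing $y(z)-y(a)$ and one containing $y(b)-y(z)$. Their sum is $d+x(c')-x(c)$, where $(c,c')$ is $(\bot,\top)$ or lies in some $B_i\times B_{i+1}$. Call the pairs so obtained \emph{linked}. We claim that a pair of either kind is linked iff $c$ comes before $c'$ in $R$.

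For $(\bot,\top)$, both conditions say that $t\ne0$. For $(c,c')\in B_i\times B_{i+1}$, the candidates for $z$ are $z_{i,i+1}$ and $z_{i+1,i}$.
\begin{itemize}
\item Suppose that $t\notin\{i,i+1\}$. Then $c$ comes before $c'$. The difference (F2) is present for both candidates. The difference (F1) is present for the candidate whose first subscript differs from $t$ in parity.
\item Suppose that $t\in\{i,i+1\}$. Then (F2) is present only for the candidate whose first subscript is $t$. For that candidate, (F1) is present iff $c\notin B_t^I$ (when $t=i$), or iff $c'\in B_t^I$ (when $t=i+1$). In each case this says that $c$ comes before $c'$.
\end{itemize}
This proves the claim.

A witness for $d$ has $x(c')>x(c)$ for every linked pair. The differences (F4) for $R$ equal $d+x(c)-x(\top)$ and $d+x(\bot)-x(c)$. So a witness also has $x(c)>x(\top)$ for block elements after $\top$, and $x(c)<x(\bot)$ for those before $\bot$. These inequalities cover all consecutive layers, so $x$ follows $R$.

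\smallskip
\emph{Step 4: a witness exists.}
Let $x(c)$ be the position of the layer of $c$ in $R$. Set $y(a)=0$, and choose $y(b)$ so that $d=-1$. The differences (F4) for $R$ are then nonnegative.

For each $z$, the members of $F_1$ containing $y(z)-y(a)$ bound $y(z)$ from below, and those containing $y(b)-y(z)$ bound it from above. Any lower bound is compatible with any upper bound, because by the claim in Step 3 the two differences sum to $x(c')-x(c)-1\ge0$. Choose $y(z)$ to satisfy all these bounds.

Set $y=-M$ on the other $a_{e,I'}$ and $y=M$ on the other $b_{t'}$. Set $y(\bot)=-M^2$, $y(\top)=M^2$, and $y=0$ elsewhere. Distinct rotations have distinct pairs $(a,b)$, so every remaining member of $F_1$ is positive for large $M$. In each member of $F_2$, the $y$-part is $y(c)-y(\bot)$ with $c\ne\bot$, or $y(\top)-y(c)$ with $c\ne\top$. For large $M$ this is at least $M^2-M$, while the $x$-part does not depend on $M$. So $(x,y)$ is feasible for large $M$.
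\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:states}(b)}]
\emph{The bound $2m-2$.} We may assume that $r=m-1\ge2$. Use the notation $\alpha_i,\beta_j,\alpha,\beta$ from the three-atom proof. Let $F$ consist of $\alpha$, $\beta$, and $\alpha_i+\beta_j$ for $i\ne j$. Each $\alpha+\beta_j$ is a trigger: take $\alpha_i=1$ for $i\neq j$, $\alpha=0$, $\beta_j=-1$, and the other $\beta_l$ large.

Let $x^j$ be the first component of any witness for $\alpha+\beta_j$. The $r\times r$ matrix $H_{jl}=(\alpha_l-\alpha)(x^j)$ has positive off-diagonal entries, and row sums $-(r-1)\alpha(x^j)\le0$. If all row sums vanish, Lemma~\ref{lem:span}(ii) shows that the $x^j$ positively span the $(r-1)$-dimensional space $\{\alpha=0\}$.

Otherwise $H$ is nonsingular, so the $x^j$ are independent. To see this, suppose that $H\xi=0$ and that the largest entry $\xi_j$ of $\xi$ is positive. In
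\[
0=\sum_lH_{jl}(\xi_l-\xi_j)+\xi_j\sum_lH_{jl},
\]
both summands are nonpositive. So $\xi$ is constant, and then all row sums vanish.

In either case, a cone containing the $x^j$ needs $r$ generators. The second atom is symmetric, so $\sigma(2,m)\ge2r$.

\smallskip
\emph{The bound $\sigma(2,3)\ge5$.} Let $\A_0=\mathbb{Z}/3$, $g_l=x(l+1)-x(l)$ and $\tau=y(1)-y(0)$. Let $F=\{\tau+g_l:l\in\A_0\}$. Each $\tau-g_j$ is a trigger: take $\tau=1$, $g_j=2$, and the other $g_l=-1$. For distinct $j,k,l$, every witness for $\tau-g_j$ has $-g_k=(\tau+g_l)-(\tau-g_j)>0$. So the first atom is full, by Lemma~\ref{lem:span}(ii). Both $\pm(y(2)-y(0))$ are triggers, so the second atom needs two states.

\smallskip
\emph{The bound $\sigma(2,3)\le5$.} Let $X$ be the plane of vectors in $\R^3$ with sum zero. Call the six vectors $e_i-e_j$, $i\ne j$, \emph{roots}. The differences are the pairs $(\xi,\zeta)\in X\times X$ whose components are roots or zero. Let $K$ be as in Lemma~\ref{lem:cone}.

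It suffices to find $v\ne0$ in $X$ such that $K'=K+\R_{\ge0}(-v,0)$ contains no difference outside $K$. In that case, each difference outside $K$ is negative at some index in the relative interior of the dual cone of $K'$. These finitely many indices represent $\succeq$. On that relative interior, the form $(-v,0)$ is identically zero or everywhere positive. So the first components of these indices lie in a line or in an open half-plane, and hence in a cone with two generators. Three generators suffice at the second atom, and Lemma~\ref{lem:states} applies.

This settles the case in which $K$ has a nonzero element with one component zero, exchanging the atoms if necessary. Assume that there is no such element. Put $K(\zeta)=\{\xi:(\xi,\zeta)\in K\}$. Call $v$ \emph{blocked} if there are a difference $(\xi,\zeta)\notin K$ and $t>0$ with $\xi+tv\in K(\zeta)$. We need a nonzero $v$ that is not blocked.

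Let $\Lambda=K\cap-K$. If a positive combination of generators of $K$ lies in $\Lambda$, so does each of those generators. In particular, $\Lambda$ is spanned by differences. By our assumption, an element of $K$ that shares a component with an element of $\Lambda$ equals it. Hence $\dim\Lambda\le2$. It also follows that no positive combination of generators outside $\Lambda$ has its first component in the first projection of $\Lambda$. Modulo that projection, their first components therefore lie in an open half-space. The same holds for second components.

If $\dim\Lambda=2$, then $K=\Lambda$ and each $K(\zeta)$ is a point. Only finitely many rays are blocked.

If $\dim\Lambda=1$, then $\Lambda$ is spanned by a pair of roots $(\xi_0,\zeta_0)$. Take linear forms $\eta$ and $\eta'$ that vanish on $\pm\xi_0$ and $\pm\zeta_0$ respectively, and equal $\pm1$ on the other roots. Choose their signs so that $\eta(\xi)=\eta'(\zeta)=1$ on the generators outside $\Lambda$. Then $\eta(\xi)=\eta'(\zeta)\ge0$ on $K$, with value zero only on $\Lambda$. Suppose that $\eta(v)<0$ and that $v$ is blocked by $(\xi,\zeta)$. Then $\eta'(\zeta)=\eta(\xi+tv)<1$, so this value is zero and $(\xi+tv,\zeta)\in\Lambda$. Only finitely many rays $v$ have this property.

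If $\Lambda=\{0\}$, choose a basis in each copy of $X$ so that every component of a nonzero generator is one of the roots $(1,0)$, $(0,1)$, $(1,1)$. Then $K(0)=\{0\}$, and $K(\zeta)$ is empty for the other three roots. The sets $K(1,0)$ and $K(0,1)$ lie in the triangle with vertices $(1,0)$, $(0,1)$, $(1,1)$. The set $K(1,1)$ is compact and convex, and its points have coordinate sum at least $1$.

Suppose that $v_1v_2<0$, that $v_1+v_2<0$, and that $v$ is blocked by $(\xi,\zeta)$. No root has coordinates of opposite signs, so $\zeta\ne0$. Thus $\xi+tv$ has coordinate sum at least $1$, which forces $\xi=(1,1)$. One coordinate of $\xi+tv$ then exceeds $1$, which forces $\zeta=(1,1)$. If all such $v$ were blocked, the compact convex set $K(1,1)-(1,1)$ would omit $0$ and meet all their rays. By compactness it would meet the rays through $(1,-1)$ and $(-1,1)$. By convexity it would contain $0$, a contradiction.
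\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:states}(c)}]
With one atom, $\succeq$ amounts to a preorder on at most $m$ primitive choices. Identify indifferent ones. By the theorem of Hiraguchi (1951), if $m\ge4$, a partial order on at most $m$ elements is the intersection of at most $\lfloor m/2\rfloor$ linear orders. Use one state for each linear order, with ranks as payoffs, and take the point masses as priors.

For the lower bound, let $N=\lfloor m/3\rfloor$. Alon, Frankl and R\"odl (1985) show that there is an $N\times N$ matrix $\Sigma$ with entries $\pm1$ such that every real matrix with these signs has rank at least $N/32$. Take distinct primitive choices $a_i,b_i,c_i$ for $i\le N$. Let $F$ contain $x(c_j)-x(a_i)$ when $\Sigma_{ij}=1$, and $x(b_i)-x(c_j)$ when $\Sigma_{ij}=-1$.

Each $x(b_i)-x(a_i)$ is a trigger: put $x(c_j)=\Sigma_{ij}$, $x(a_i)=1$, $x(b_i)=-1$, and $x(a_l)=-1$, $x(b_l)=1$ for $l\ne i$. A single-utility representation contains witnesses $x^i$ for these triggers. The matrix with entries $x^i(c_j)-\frac12(x^i(a_i)+x^i(b_i))$ has the signs of $\Sigma$. By \eqref{eq:index}, its rank is at most $|S|+1$.
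\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:priors}}]
For each lower bound we give many triggers, no two of which have a common witness. Number the atoms $1,\dots,n$.

\smallskip
\emph{The first bound.} Consider words $\xi=(\xi_2,\dots,\xi_n)$ over the $\nu$ letters $e_c-e_{c'}\in\R^{\A_0}$, one of which is zero. For some $k$, the set $L$ of words with exactly $k$ nonzero letters has at least $\nu^{n-1}/n$ members. A Hamming ball of radius two has at most $(n\nu)^2$ members. So a greedy choice gives $\Gamma\subseteq L$ with pairwise distances at least three and $|\Gamma|\ge\nu^{n-3}/n^3$. Fix $c\ne c'$, and put
\[
d_\xi(w)=w_1(c)-w_1(c')+\sum_{\delta\ge2}\xi_\delta\cdot w_\delta,
\qquad F=\{d_\xi:\xi\in L\setminus\Gamma\}.
\]

For $\xi\in\Gamma$, take $w_1(c)-w_1(c')=2k-1$ and $w_\delta=-\xi_\delta$ for $\delta\ge2$. The words in $L$ are integer vectors of squared length $2k$. So $d_\xi(w)=-1$, while $d_\zeta(w)\ge0$ for every other $\zeta\in L$. Thus $d_\xi$ is a trigger.

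Let $\xi\ne\xi'$ lie in $\Gamma$. If their supports agree, exchange their letters at one position where they differ. Otherwise, exchange their letters at one position in the support of $\xi$ only and at one in the support of $\xi'$ only. The new words $\zeta$ and $\zeta'$ lie in $L$, at distance one or two from $\xi$ and $\xi'$ respectively. So they lie outside $\Gamma$. Hence $d_\xi+d_{\xi'}=d_\zeta+d_{\zeta'}$ is nonnegative on feasible indices, and there is no common witness.

\smallskip
\emph{The second bound.} Let $m\ge n^8\ge256$, and identify programs with functions. Give them distinct binary names of length $q=\lceil n\log_2m\rceil$. Reserve $2q$ disjoint pairs of primitive choices. This uses $4q\le4(m^{1/8}\log_2m+1)\le m/2$ choices. Split the set $B$ of unreserved choices into $B^-$ and $B^+$, each of size at least $m/5$. Fix any $c_*\in\A_0$.

For a reserved pair $(c_0,c_1)$, let $h_{ij}$ do $c_i$ at atom $1$, $c_j$ at atom $2$, and $c_*$ elsewhere. Every index satisfies
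\begin{equation}\label{eq:square}
w(h_{00})+w(h_{11})=w(h_{01})+w(h_{10}).
\end{equation}
Subject to \eqref{eq:square}, these four values can be prescribed freely, for each reserved pair separately, by choosing $w_1$ and $w_2$ on that pair.

Let $G^\pm$ be the set of programs that use $B^\pm$ at atom $1$, use $B$ at atom $2$, and avoid $c_*$ elsewhere. Assign two reserved pairs to each bit position. For each position, and all $f\in G^-$ and $g\in G^+$, put the following comparisons in $F$.
\begin{itemize}
\item For the first pair: $g\succeq h_{00}$ and $g\succeq h_{11}$; and $h_{01}\succeq f$ or $h_{10}\succeq f$, according as this bit of $f$ is $0$ or $1$.
\item For the second pair: $h_{00}\succeq f$ and $h_{11}\succeq f$; and $g\succeq h_{01}$ or $g\succeq h_{10}$, according as this bit of $g$ is $0$ or $1$.
\end{itemize}

If $f\in G^-$ and $g\in G^+$ differ at every atom, then $g-f$ is a trigger. To build a witness, for $\delta\ge2$ let $w_\delta$ be $4$ at $f(\delta)$, $-4$ at $g(\delta)$, and initially $0$ elsewhere. Choose $w_1(f(1))$ and $w_1(g(1))$ so that $w(f)=1$ and $w(g)=-1$. Let $w_1$ equal $w_1(f(1))-4$ on the rest of $B^-$, and $w_1(g(1))+4$ on the rest of $B^+$. All other members of $G^-$ then have value at most $-3$, and all other members of $G^+$ have value at least $3$. Now adjust the reserved entries. For a first pair, give $h_{00}$ and $h_{11}$ the value $-1$, the program selected by the bit of $f$ the value $1$, and the fourth program the value $-3$. For a second pair, use $1$, $-1$ and $3$ in the same way, with the bit of $g$. This index is feasible.

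Suppose that $w$ is a witness for both $g-f$ and $g'-f'$. If $f\ne f'$, take the first pair at a bit where they differ. Then
\[
w(h_{01})+w(h_{10})\ge w(f)+w(f')>w(g)+w(g')\ge w(h_{00})+w(h_{11}),
\]
contradicting \eqref{eq:square}. If $g\ne g'$, a second pair gives the symmetric contradiction. The number of these triggers is at least
\[
(m/5)^2\cdot\tfrac m2\bigl(\tfrac m2-1\bigr)\cdot\bigl((m-1)(m-2)\bigr)^{n-2}
\ge\frac{m^{2n}}{125}\Bigl(1-\frac{3n}{m}\Bigr)\ge\frac{\nu^n}{250}.
\]

Finally, if $m<n^8$ then $\nu^3n^3\le n^{51}$. The two bounds and Theorem~\ref{thm:upper} therefore give the last assertion.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:random}}]
By Theorem~3 of BEH, the axioms are necessary, and they imply that some set of indices represents $\succeq$. Turn each index into a prior as in the proof of Theorem~\ref{thm:upper}. Passing to the closed convex hull does not change the relation.

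Let $C=\A^+$. The vectors $f_a-f_b$ now fill a neighborhood of zero in the dual of $E^{\At}$. So all sets of indices that represent $\succeq$, including $U$, have the same dual cone. By the bipolar theorem, each of them generates $U$ as a closed convex cone. Finitely generated cones are closed. By Lemma~\ref{lem:states}, we therefore need, for each $\delta$, the least number of generators of a cone containing $U_\delta$.

At least $r_\delta$ generators are needed. If there are exactly $r_\delta$, they are independent, so $U_\delta$ contains no line. Conversely, if $U_\delta$ contains no line, its dual cone relative to its span has nonempty interior and so contains a basis. The dual basis generates a cone containing $U_\delta$. If $U_\delta$ contains a line, $r_\delta+1$ generators suffice by Lemma~\ref{lem:span}(i). This proves the formula. Each summand is at most $m$, and equality holds for the relation of Example~\ref{ex:none}, where $U=E^{\At}$.
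\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:objective}}]
If $u$ is constant, one state suffices. Otherwise normalize $u$ to have minimum $u(o_0)=0$ and maximum $u(o_1)=1$. Put $D=\A_0\setminus O$. Take as states the pairs $(\delta,B)$ with $B\subseteq D$. Let $c\in D$ yield $o_1$ if $c\in B$, and $o_0$ otherwise. Replace each prior $p$ by
\[
p'(\delta,B)=\int_{S_\delta}\ \prod_{c\in B}v_s(c)\prod_{c\in D\setminus B}(1-v_s(c))\ dp(s).
\]
Summing over all $B$ gives $p(S_\delta)$. Summing over the $B$ that contain $c$ gives $\int_{S_\delta}v_s(c)\,dp$. So $p'$ has the same index as $p$.

For the lower bound, consider the relation on $\A^+$ defined by this model with all priors. Let $Q\subseteq\R^{\At\times\A_0}$ be the convex hull of the indices of its $n2^k$ point masses. These indices are distinct $0$--$1$ vectors in the coordinates $(\delta,c)$ with $c\in D\cup\{o_1\}$. So each is a vertex of $Q$.

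Take any objective representation of this relation on a finite set $S$. Its utility ranks lotteries on $O$ as $u$ does, so we may take it to be $u$. By the first paragraph, the index of each point mass on $S$ lies in $Q$. All members of $Q$ satisfy $w_\delta(o_0)=0$ and $\sum_\delta w_\delta(o_1)=1$, which fixes the additive constants and the scale. The bipolar argument in the proof of Theorem~\ref{thm:random} thus shows that the indices of the representing priors have closed convex hull $Q$. Hence $Q$ is the convex hull of the indices of the $|S|$ point masses, and $|S|\ge n2^k$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Proposition \ref{prop:update}}]
By Theorem~\ref{thm:upper}, $\Pp$ represents $\succeq$. So $a\succeq_tb$ iff, for every $p\in\Pp$, the sum of $p(\delta,f_a(\delta))-p(\delta,f_b(\delta))$ over the atoms satisfying $t$ is nonnegative. This sum is zero if $t$ has probability zero. Otherwise, dividing by the probability of $t$ gives the first claim.

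For the second, take $K$ as in Lemma~\ref{lem:cone} and put $K'=K+\R_{\ge0}(f_a-f_b)$. The pairs $(a',b')$ with $f_{a'}-f_{b'}\in K'$ form a relation satisfying $\Canc$. By Lemma~\ref{lem:cone}, it is the least such relation containing $\succeq$ and $(a,b)$. As in the proof of Theorem~\ref{thm:upper}, it is represented by the priors that are nonnegative on $K'$. These are the stated members of $\Pp$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Alon, N., P. Frankl and V. R\"odl (1985). Geometrical realization of set systems and probabilistic communication complexity. \emph{Proc. 26th FOCS}, 277--280.
\item Bewley, T. F. (2002). Knightian decision theory. Part I. \emph{Decisions in Economics and Finance} 25, 79--110.
\item Bjorndahl, A. and J. Y. Halpern (2021). Language-based decisions. arXiv:2106.11494.
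\item Bjorndahl, A. and J. Y. Halpern (2023). Sequential language-based decisions. arXiv:2307.07563.
\item Blume, L., D. Easley and J. Y. Halpern (2021). Constructive decision theory. \emph{Journal of Economic Theory} 196. arXiv:0906.4316.
\item Boodaghians, S. (2018). Revealed preference dimension via matrix sign rank. arXiv:1807.10878.
\item Davis, C. (1954). Theory of positive linear dependence. \emph{American Journal of Mathematics} 76, 733--746.
\item Dekel, E., B. L. Lipman and A. Rustichini (2001). Representing preferences with a unique subjective state space. \emph{Econometrica} 69, 891--934.
\item Dubra, J., F. Maccheroni and E. A. Ok (2004). Expected utility theory without the completeness axiom. \emph{Journal of Economic Theory} 115, 118--133.
\item Grabiszewski, K. (2016). On the rejectability of the subjective expected utility theory. \emph{B.E. Journal of Theoretical Economics} 16.
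\item Halpern, J. Y. and E. Piermont (2024). Subjective causality. arXiv:2401.10937.
\item Hiraguchi, T. (1951). On the dimension of partially ordered sets. \emph{Science Reports of Kanazawa University} 1, 77--94.
\item Matou\v{s}ek, J. (1996). On the distortion required for embedding finite metric spaces into normed spaces. \emph{Israel Journal of Mathematics} 93, 333--344.
\item Nau, R. (2006). The shape of incomplete preferences. \emph{Annals of Statistics} 34, 2430--2448.
\item Olsen, M., S. Kurz and X. Molinero (2016). On the construction of high dimensional simple games. \emph{Proc. 22nd ECAI}.
\item Schmeidler, D. and P. Wakker (1987). Expected utility and mathematical expectation. In \emph{The New Palgrave: A Dictionary of Economics}. Macmillan.
\item Scott, D. (1964). Measurement structures and linear inequalities. \emph{Journal of Mathematical Psychology} 1, 233--247.
\item Spitzer, F. (1956). A combinatorial lemma and its application to probability theory. \emph{Transactions of the American Mathematical Society} 82, 323--339.
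\item Zaffalon, M. and E. Miranda (2015). Desirability and the birth of incomplete preferences. arXiv:1506.00529.
\end{list}

\end{document}
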